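\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Dfm}{Def}
\DeclareMathOperator{\cdef}{cDef}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Br}{Br}
\newcommand{\ke}{k[\varepsilon]}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

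\title{Blowing down categorical deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Lowen asked which categorical deformations of a triangulated category are blowups of classical ones, and whether the classical deformation can be recovered from its blowup. We answer both questions for the derived category of an arbitrary dg algebra, to every order in one parameter. A blow-down exists if and only if the curvature class is nilpotent and the obstruction class in $\HH^3$ is a locally nilpotent derivation. The blow-downs then correspond bijectively to the ways of integrating this derivation, and there can be infinitely many. For a proper connected $\Z/2$-graded algebra and a complete intersection base $R=P/I$, we show that the whole ambiguity comes from the Brauer group of $R[u^{\pm1}]$. We compute the infinitesimal part of this group: it is $\n^2/\n I$, where $\n$ is the maximal ideal of $P$.
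\end{abstract}
\maketitle

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

Noncommutative algebraic geometry treats an enhanced triangulated category as a space, and expects the deformations of this space to be controlled by Hochschild cohomology. For the derived category of a dg algebra $A$ over a field $k$, there is an evident notion of deformation over an Artinian ring $R$: a dg $R$-algebra $B$ together with an equivalence $D(B\otimes^{\mathrm L}_Rk)\cong D(A)$. These are the Morita deformations of \cite{KL09}, which we also call \emph{classical} deformations. The Hochschild complex, however, parametrizes \emph{curved} deformations, and the comparison map
\begin{equation}\label{kappa}
\kappa\colon \Dfm_A(R)\longrightarrow \cdef_A(R)
\end{equation}
need be neither injective nor surjective \cite{KL09,Lur11}. This discrepancy is known as the curvature problem.

Earlier work has followed two routes. The first looks for hypotheses under which the discrepancy disappears, such as boundedness of the cohomology \cite{KL09,Lur11,LVdB15,BKP18} or the presence of a $t$-structure \cite{GLSV24,Iwa25}. The second enlarges the notion of deformation. Lehmann identified $\cdef_A(\ke)$ with $\HH^2(A)$ \cite{Leh24}, and Lehmann and Lowen realized each class in $\HH^2(\T)$ by a \emph{categorical deformation} $\T_\varepsilon$, glued from two copies of $\T$ \cite{LL24,LL25}. If the class comes from a classical deformation $B$, then $\T_\varepsilon$ contains $D(B)$ and behaves like a blowup of it. Two questions are left open in \cite[\S6.2 and Appendix A]{LL25}: which categorical deformations are blowups, and can $D(B)$ be read off from the deformation data? They ask for the image and for the fibres of \eqref{kappa}.

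The purpose of this paper is to answer these questions without boundedness assumptions. We define the set $\Bd(A_R)$ of \emph{blow-downs} of a curved deformation $A_R$. A blow-down is a copy of the derived category of a classical deformation inside the semiderived category of $A_R$, and $\Bd(A_R)$ maps onto the fibre of $\kappa$ over $A_R$. A curved deformation over $R=k[t]/(t^n)$ has a curvature class $\mu_A\in H^2(A)$, and a class $o\in\HH^3(A)$ which obstructs its extension to the next order. Our first main result (Theorem \ref{thmA}) holds for every dg algebra over every field. It states that $\Bd(A_R)$ is empty unless $\mu_A$ is nilpotent, and that for nilpotent $\mu_A$ there is a bijection
\begin{equation}\label{introA}
\Bd(A_R)\cong\Int(o).
\end{equation}
Here $\Int(o)$ is the set of ways to represent $o$, on a generator of $D(A)$, by a derivation which is locally nilpotent on cohomology.

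It is perhaps unexpected that the existence of a classical deformation of a given order is decided by the obstruction to reaching the \emph{next} order. In particular, curvature is only half of the curvature problem. There is a Hochschild class which has no curvature component and yet comes from no classical deformation (Example \ref{excomm}). In the other direction, there is a smooth dg algebra with $\HH^\bullet(A)=k$ and infinitely many inequivalent classical first order deformations (Example \ref{exweyl}). They all have the same blowup, so the second question has a negative answer.

The first part of the paper introduces blow-downs (\S\ref{secbd}) and integrations (\S\ref{secint}), and proves \eqref{introA} (\S\ref{secproof}). The main point is that $o$ computes the Eisenbud operators of the Hom-complexes between curved modules. To pass from integrations to modules we use the two-sided cone of \cite{KLN10,LVdB15}. Lowen and Van den Bergh applied this cone to deformations that extend by one order, which is the case $o=0$; their work is the closest precursor of Theorem \ref{thmA}.

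The second part makes the answer explicit for proper $\Z/2$-graded algebras. This is the setting of matrix factorizations and of Fukaya categories of compact manifolds, and also that of the graded field, the basic counterexample of \cite{KL09}. No boundedness is available here. Let $k$ be algebraically closed, let $(P,\n)$ be a power series ring, and let $R=P/I$ be an Artinian complete intersection with $I\subseteq\n^2$ and maximal ideal $\m$. For $A$ proper and connected, we construct an action of $\n^2/\n I$ on $\Dfm_A(R)$ and prove that $\kappa$ induces an injection
\begin{equation}\label{introB}
\Dfm_A(R)\big/(\n^2/\n I)\longrightarrow \cdef_A(R)/\m,
\end{equation}
where $\m$ acts by adding a scalar to the curvature. It is a bijection when $A$ is unobstructed (Theorem \ref{thmB}).

Finally, in \S\ref{secbr} we identify the acting group:
\[
\n^2/\n I\;\cong\;\ker\bigl(\Br(R[u^{\pm1}])\to\Br(k[u^{\pm1}])\bigr),\qquad \deg u=2.
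\]
For unobstructed $A$, the curvature problem therefore reduces to that of the base: classical deformations up to Azumaya algebras are the same as curved deformations up to scalars.

Our methods are elementary, and use only dg categories and the semiderived category of Positselski \cite{Pos18}. The limits of the results are discussed in \S\ref{secadd}.

\section{Preliminaries}

\subsection{Conventions}
We fix a field $k$. Gradings are cohomological and the Koszul sign rule applies. Up to the end of \S\ref{secproof} the grading group may be either $\Z$ or $\Z/2$. Algebras are unital and modules are right modules. We tacitly bound the cardinality of modules when a small category is needed.

By $(R,\m)$ we denote a commutative Artinian local $k$-algebra with residue field $k$. A subscript $0$ on a module, a complex or an algebra denotes the \emph{underived} reduction $-\otimes_Rk$. A dg module is \emph{h-projective} if it is homotopy equivalent to a semifree one. An endomorphism of a vector space is \emph{locally nilpotent} if each vector is killed by one of its powers.

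\subsection{Complexes of free modules}
Products of free $R$-modules are free, and reduction commutes with products.

\begin{Lem}\label{minimal}
Let $F$ be a graded free $R$-module with an endomorphism $d$ of degree $1$ such that $d^2$ is multiplication by some $w\in\m$. Then $F$ is the direct sum of a contractible object and of an object whose underlying module is $H^\bullet(F_0)\otimes_kR$.
\end{Lem}
\begin{proof}
Write $F_0=H\oplus U\oplus dU$, with $H\cong H^\bullet(F_0)$ and $d$ injective on $U$, and lift $U$ to a free submodule $U_R\subseteq F$. The submodule $U_R\oplus dU_R$ is stable under $d$, contractible, and a graded direct summand. Hence it is a direct summand compatibly with $d$.
\end{proof}

We mostly use the case $w=0$. It shows that a map between complexes of free $R$-modules is a homotopy equivalence as soon as its reduction is a quasi-isomorphism. Applying this to a semifree resolution, we see that such a complex $F$ is h-projective if and only if $F\otimes^{\mathrm L}_Rk\to F_0$ is a quasi-isomorphism. This can fail, as it does for the unbounded complex $\cdots\to\ke\xrightarrow{\varepsilon}\ke\xrightarrow{\varepsilon}\cdots$.

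\subsection{Eisenbud operators}\label{seceis}
Let $R=P/I$, where $P=k[[t_1,\dots,t_r]]$ and $I$ is generated by a regular sequence $f_1,\dots,f_c$. For the moment $R$ need not be Artinian. Given a complex $F$ of free $R$-modules, lift it to a graded free $P$-module $\tilde F$, lift $d$ to $\tilde d$, and write
\[
\tilde d^{\,2}=\textstyle\sum_jf_j\tilde\chi_j .
\]
The maps $\tilde\chi_j$ reduce to chain maps $\chi_j\colon F\to F[2]$. Up to homotopy, these are independent of the choices and commute with all chain maps, and in particular with each other \cite[\S1]{Eis80}. On a tensor product, $\chi_j$ acts by $\chi_j\otimes1+1\otimes\chi_j$.

The next criterion is a form of the description of quasi-coherent sheaves by singular support \cite{AG15}. We give a proof which is valid for both gradings.

\begin{Prop}\label{criterion}
Let $R$ be an Artinian complete intersection. A complex $F$ of free $R$-modules is h-projective if and only if every $\chi_j$ is locally nilpotent on $H^\bullet(F_0)$.
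\end{Prop}
\begin{proof}
If $F$ is semifree, we can choose $\tilde d$ and the $\tilde\chi_j$ to lower the defining filtration. This proves necessity. For sufficiency, let $G$ be the cone of a semifree resolution of $F$. It is acyclic, and its operators are locally nilpotent on $H^\bullet(G_0)$. By Lemma \ref{minimal} it is enough to deduce from these two properties that $G_0$ is acyclic. We do so by induction on $c$, for $R$ not necessarily Artinian.

If $c=0$ then $G$ is contractible, because $P$ has finite global dimension. For $c>0$, let $e$ be an exterior variable of degree $-1$. The operator $\tilde d+f_1\partial_e-e\tilde\chi_1$ on $\Lambda[e]\otimes\tilde G$ has square
\[
\textstyle\sum_{j\geq2}f_j\tilde\chi_j+e[\tilde d,\tilde\chi_1].
\]
Since $\sum_j f_j[\tilde d,\tilde\chi_j]=0$, the entries of $[\tilde d,\tilde\chi_1]$ lie in $(f_2,\dots,f_c)$. We therefore obtain a complex $G'$ of free $P/(f_2,\dots,f_c)$-modules. Its Eisenbud operators are triangular with diagonal entries $\chi_j$, so they are locally nilpotent on $H^\bullet(G'_0)$. The projection $G'\to G$ has acyclic kernel, so $G'$ is acyclic, and by induction so is $G'_0$. But $G'_0$ is a shift of the cone of $\chi_1$ on $G_0$. Thus $\chi_1$ is both bijective and locally nilpotent on $H^\bullet(G_0)$, which must vanish.
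\end{proof}

\subsection{Curved and classical deformations}
Let $R$ be any Artinian ring as in our conventions. A cdg algebra is a graded algebra with a derivation $d$ of degree $1$ and an element $c$ of degree $2$, subject to $dc=0$ and $d^2=[c,-]$. Its cdg modules satisfy $d^2x=-xc$, and a cdg bimodule over algebras with curvatures $c'$ and $c$ satisfies $d^2x=c'x-xc$. A \emph{curved deformation} of a dg algebra $A$ is an $R$-free cdg $R$-algebra $A_R$ with reduction $A$.

We write $\cS(A_R)$ for the dg category of cdg $A_R$-modules $M$ which are projective as graded modules and for which $M_0$ is h-projective over $A$. Its homotopy category is the semiderived category of \cite{Pos18}. Each $\Hom(M,N)$ is a complex of free $R$-modules with reduction $\Hom_A(M_0,N_0)$. By Lemma \ref{minimal}, a closed morphism is invertible in $H^0\cS(A_R)$ if its reduction is a quasi-isomorphism, and $M$ is compact in $H^0\cS(A_R)$ if $M_0$ is compact in $D(A)$.

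A \emph{curved Morita deformation} of $A$ is a curved deformation $B_R$ of some dg algebra $B$, together with a $B$-$A$ Morita bimodule, called the marking. An elementary equivalence from $B_R$ to $C_R$ is a cdg bimodule $Z$ which is graded projective over $C_R$, such that $Z_0$ is h-projective over $C$ and is a Morita bimodule compatible with the markings up to isomorphism. Let $\cdef_A(R)$ be the set of classes for the equivalence relation that these generate. For $R=\ke$, this is the set identified with $\HH^2(A)$ in \cite{Leh24}.

\begin{Lem}\label{morita}
An elementary equivalence $Z$ induces a dg functor $-\otimes_{B_R}Z\colon\cS(B_R)\to\cS(C_R)$ which is a homotopy equivalence on Hom-complexes and is essentially surjective on homotopy categories.
\end{Lem}
\begin{proof}
The first claim holds after reduction, and hence holds by Lemma \ref{minimal}. For $N\in\cS(C_R)$, the module $N'=\Hom_{C_R}(Z,N)$ is an $R$-free cdg $B_R$-module. Let
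\[
Q=\textstyle\bigoplus_{i\geq0}N'\otimes_R B_R[1]^{\otimes i}\otimes_RB_R\longrightarrow N'
\]
be its curved bar construction, whose differential is the usual one plus the terms inserting the curvature. Then $Q$ is a graded free cdg module and $Q_0$ is the bar resolution of $N'_0$. So $Q\in\cS(B_R)$, and $Q\otimes_{B_R}Z\to N$ reduces to a quasi-isomorphism.
\end{proof}

A \emph{classical deformation} of $A$ is a dg $R$-algebra $B$ with a Morita bimodule from $B\otimes^{\mathrm L}_Rk$ to $A$. Two of them are equivalent if they are Morita equivalent over $R$, compatibly with the markings up to isomorphism. We write $\Dfm_A(R)$ for the set of classes. By cofibrant replacement we may, and always do, assume that $B$ is $R$-free and h-projective over $R$. Resolving the bimodules as well, we obtain the map $\kappa$ of \eqref{kappa}.

\section{Blow-downs}\label{secbd}
In this section we describe the fibres of $\kappa$ in terms of subcategories of the semiderived category (Proposition \ref{fibre}). The Artinian ring $R$ is arbitrary.

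\subsection{Definition and basic properties}
For $M\in\cS(A_R)$, let $\Loc(M)$ be the localizing subcategory of $H^0\cS(A_R)$ generated by $M$.

\begin{Def}\label{defbd}
An object $M\in\cS(A_R)$ is a \emph{generator} if $M_0$ is a compact generator of $D(A)$. It is a \emph{classical generator} if in addition $\End(M)$ is h-projective over $R$. A \emph{blow-down} of $A_R$ is a subcategory of the form $\Loc(M)$ with $M$ a classical generator. We denote the set of blow-downs by $\Bd(A_R)$.
\end{Def}

If $M$ is a classical generator, then $B=\End(M)$ is a classical deformation of $A$, marked by $M_0$. Since $M$ is compact, $-\otimes_BM$ identifies $D(B)$ with $\Loc(M)$.

\begin{Rem}
Let $R=\ke$. By \cite{LL25}, every categorical deformation of $D(A)$ is equivalent to the $1$-derived category of a curved Morita deformation. The semiderived category is a full subcategory of it, determined by the deformation data \cite[\S6.2]{LL25}. A classical generator $M$ identifies the $1$-derived categories of $B$ and of $A_R$ \cite[Proposition 3.6]{Leh24}. It thus exhibits the categorical deformation as the blowup of $\Loc(M)\cong D(B)$, which explains our terminology.
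\end{Rem}

\begin{Lem}\label{loc}
Let $M$ be a classical generator and let $N\in\cS(A_R)$.
\begin{enumerate}[(1)]
\item $N$ lies in $\Loc(M)$ if and only if $\Hom(M,N)$ is h-projective over $R$.
\item If $N\in\Loc(M)$ is a generator, then it is classical, $\Loc(N)=\Loc(M)$, and $\End(M)$ and $\End(N)$ are equivalent classical deformations.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The objects $N$ with $\Hom(M,N)$ h-projective form a localizing subcategory containing $M$. Conversely, let $N$ be such an object, and let $Q\to\Hom(M,N)$ be a semifree resolution over $B=\End(M)$. Both sides are h-projective over $R$, so $Q_0$ is a semifree resolution of $\Hom_A(M_0,N_0)$ over $B_0$. As $M_0$ is a compact generator, $Q\otimes_BM\to N$ reduces to a quasi-isomorphism. Hence $N\cong Q\otimes_BM$ lies in $\Loc(M)$.

(2) The object $N$ is compact, so it lies in the thick subcategory generated by $M$ \cite{Nee92}. Therefore $\End(N)$ and $\Hom(N,M)$ are h-projective, and $M\in\Loc(N)$ by (1). It follows that $\Hom(M,N)$ is a Morita bimodule. Its derived reduction is $\Hom_A(M_0,N_0)$, so it is compatible with the markings.
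\end{proof}

\subsection{From blow-downs to classical deformations}

\begin{Prop}\label{fibre}
The assignment $\Loc(M)\mapsto\End(M)$ is a surjection from $\Bd(A_R)$ onto the fibre of $\kappa$ over $A_R$. It is a bijection if $\HH^1(A)=0$.
\end{Prop}
\begin{proof}
The map is well defined by Lemma \ref{loc}. It lands in the fibre, because $M$ is an elementary equivalence from $\End(M)$ to $A_R$. Let $B$ be a point of the fibre. The free module is a classical generator of $\cS(B)$, and we transport it along a zigzag of elementary equivalences by Lemma \ref{morita}. At each step it remains a classical generator, and the class of its endomorphism algebra in $\Dfm_A(R)$ is unchanged. This proves surjectivity.

Suppose that $\HH^1(A)=0$, and that classical generators $M,M'$ have equivalent endomorphism algebras. Let $Z$ be a semifree bimodule giving the equivalence, and put $N=\Hom(M,M')$. Compatibility with the markings means that $Z_0\cong N_0$ in the derived category of bimodules. The complex of bimodule maps from $Z$ to $N$ is $R$-free, and its reduction has cohomology $\HH^\bullet(A)$. By Lemma \ref{minimal}, every class of degree $0$ lifts to a cocycle. So there is a map $Z\to N$ whose reduction is a quasi-isomorphism, and which is therefore a homotopy equivalence over $R$. Thus $N$ is h-projective, and $\Loc(M)=\Loc(M')$.
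\end{proof}

\section{Integrating the obstruction class}\label{secint}
In this section and the next, $R=k[t]/(t^n)$ with $n\geq2$, and $R^+=k[t]/(t^{n+1})$. We attach two classes to a curved deformation $A_R$ and state our first main result.

\subsection{The curvature class}
Let $\cP$ be the dg category of those graded projective and h-projective $A$-modules which are compact in $D(A)$. Restriction gives an isomorphism $\HH^\bullet(\cP)\cong\HH^\bullet(A)$ \cite{Kel03}.

For each $X\in\cP$, choose a graded projective $A_R$-module $X_R$ lifting $X$, and a derivation $d$ of $X_R$ lifting the differential. For $X=A$ we choose $A_R$. The map $c_X\colon x\mapsto d^2x+xc$ is $A_R$-linear and divisible by $t$. It satisfies
\begin{equation}\label{cdgcat}
dc_X=0,\qquad d^2g=c_Yg-gc_X\quad\text{for } g\in\Hom(X_R,Y_R).
\end{equation}
In other words, the $X_R$ form a curved deformation of $\cP$ which extends $A_R$; compare \cite{Low08}.

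Let $\mu_X\in H^2\End(X)$ be the class of the coefficient of $t$ in $c_X$. It does not depend on the choices, and it vanishes if $X$ lifts to a cdg module. We call $\mu_A\in H^2(A)$ the \emph{curvature class}.

\begin{Lem}\label{curv}
If $\cS(A_R)$ has a generator, then $\mu_A$ is nilpotent. If $\mu_A$ is nilpotent, then so is every $\mu_X$, and the cone of $\mu_X$ generates the same thick subcategory as $X$.
\end{Lem}
\begin{proof}
By \eqref{cdgcat}, the classes $\mu_X$ commute with all morphisms of $H^\bullet\cP$. So the objects on which $\mu$ is nilpotent form a thick subcategory. This gives the first two claims. If $\mu_X^N=0$, then $X$ is a summand of a shift of the cone of $\mu_X^N$. That cone is an iterated extension of shifts of the cone of $\mu_X$.
\end{proof}

\subsection{The obstruction class}\label{secobs}
Choose $R$-linear isomorphisms $\Hom(X_R,Y_R)\cong\Hom(X,Y)\otimes_kR$ lifting the identity. The curvature, differential and composition then become polynomials in $t$ of degree less than $n$. Reading these polynomials over $R^+$, we get elements $\tilde c_X$, a map $\tilde d$ and a bilinear composition on the modules $\Hom(X,Y)\otimes_kR^+$. They satisfy the four axioms of a cdg category up to errors $t^no_0,\dots,t^no_3$. The two that we need are
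\begin{equation}\label{defo}
\tilde d\tilde c_X=t^no_0(X),\qquad \tilde d^{\,2}g=\tilde c_Yg-g\tilde c_X+t^no_1(g);
\end{equation}
the terms $o_2$ and $o_3$ measure the failure of the Leibniz rule and of associativity.

As usual, $o=(o_0,o_1,o_2,o_3)$ is a Hochschild $3$-cocycle of $\cP$. Its class in $\HH^3(A)$ is the \emph{obstruction class} to extending $A_R$ to a curved $A_\infty$-algebra over $R^+$. For $n=2$ it is the Gerstenhaber square of the class of $A_R$ in $\HH^2(A)$. We normalize signs so that the two lowest components of the cocycle equation read
\[
do_0(X)=0,\qquad d\,o_1(g)-o_1(dg)=g\,o_0(X)-o_0(Y)g .
\]

\begin{Def}\label{defint}
Let $o$ be a Hochschild $3$-cocycle of $\cP$. A \emph{linearization} of $o$ is a pair $x=(X,h_x)$, where $X\in\cP$ and $h_x\in\End^2(X)$ satisfies $dh_x=o_0(X)$. For linearizations $x$ and $y=(Y,h_y)$, the formula
\[
D_{x,y}(g)=o_1(g)+h_yg-gh_x
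\]
defines a chain map of degree $2$ on $\Hom(X,Y)$, which we regard as an operator on cohomology.

We call $x$ an \emph{integration} of $o$ if $X$ generates $D(A)$ and $D_{x,x}$ is locally nilpotent. Two integrations $x,y$ are \emph{compatible} if $D_{x,y}$ and $D_{y,x}$ are locally nilpotent. Let $\Int(o)$ be the set of integrations modulo the equivalence relation generated by compatibility. We say that $o$ is a \emph{locally nilpotent derivation} if $\Int(o)\neq\emptyset$.
\end{Def}

A linearization removes the component of arity zero from the restriction of $o$ to $\End(X)$. What remains is an $A_\infty$-derivation with linear part $D_{x,x}$. The word ``integration'' refers to the correspondence, in characteristic zero, between locally nilpotent derivations and actions of the additive group.

Suppose that $o$ is changed by a coboundary, so that $o_0$ becomes $o_0+db_0$. Then $h\mapsto h+b_0$ is a bijection on linearizations, and it changes the maps $D_{x,y}$ only by homotopies. Up to bijection, $\Int(o)$ thus depends only on the class of $o$ in $\HH^3(A)$.

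\subsection{The classification}

\begin{Thm}\label{thmA}
Let $A$ be a dg algebra, and let $A_R$ be a curved deformation over $R=k[t]/(t^n)$ with curvature class $\mu_A$ and obstruction class $o$. If $\mu_A$ is not nilpotent, then $A_R$ has no blow-down. If $\mu_A$ is nilpotent, then compatibility is an equivalence relation, and there is a bijection
\[
\Bd(A_R)\cong\Int(o).
\]
In particular, $A_R$ is equivalent to a classical deformation if and only if $\mu_A$ is nilpotent and $o$ is a locally nilpotent derivation.
\end{Thm}

The proof is given in \S\ref{secproof}. We first record some consequences. For $\Z$-graded algebras with cohomology bounded above, all the nilpotence conditions hold for degree reasons. This explains the role of boundedness in \cite{KL09,Lur11,LVdB15}.

\begin{Cor}
Let $A$ be $\Z$-graded, with $H^\bullet(A)$ bounded above. Then $A_R$ has at most one blow-down. It has one if and only if $o_0(X)$ vanishes in $H^3\End(X)$ for some compact generator $X$.
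\end{Cor}

In the next two examples $k$ has characteristic zero, the grading is by $\Z$, and $R=\ke$.

\begin{Ex}\label{excomm}
Let $A=k[a]\otimes\Lambda[\eta]$, with $\deg a=2$, $\deg\eta=3$ and zero differential. Let $\theta$ be the derivation with $\theta a=\eta$ and $\theta\eta=a^2$. Then $A_R=(A[\varepsilon],\varepsilon\theta)$ is a deformation with zero curvature. We claim that it is not equivalent to any classical deformation.

Let $M$ be a generator. Since $A_R$ is graded commutative, its action defines a chain map $A_R\to\End(M)$. The induced map $A\to H^\bullet\End(M_0)$ commutes with the Eisenbud operator $\chi$. It kills no power of $a$, since otherwise $a$ would be nilpotent on every compact object. On $A$ we have $\chi=\theta^2$, so that $\chi^m(a)=m!\,a^{m+1}$. By Proposition \ref{criterion}, $M$ is not classical. The second condition in Theorem \ref{thmA} is therefore not a consequence of the first.
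\end{Ex}

\begin{Ex}\label{exweyl}
Let $A=k\langle a,b\rangle/(ba-ab-1)$ be the Weyl algebra, with $\deg a=2$ and $\deg b=-2$. The Koszul resolution shows that $A$ is smooth and that $\HH^\bullet(A)=k$. So $D(A)$ has only the trivial categorical deformation, for which $o=0$.

For $\lambda\in k$, the pair $x_\lambda=(A,\lambda a)$ is an integration of the zero cocycle, because $[a,-]$ is locally nilpotent. Since
\[
D_{x_\lambda,x_{\lambda'}}(a^m)=(\lambda'-\lambda)a^{m+1},
\]
no two of these integrations are compatible. By Theorem \ref{thmA} and Proposition \ref{fibre}, they give pairwise inequivalent classical deformations of $A$, all with the same blowup.
\end{Ex}

\section{Proof of Theorem \ref{thmA}}\label{secproof}
The first assertion follows from Lemma \ref{curv}, and the last follows from the others by Proposition \ref{fibre}. We assume from now on that $\mu_A$ is nilpotent, and we construct maps in both directions. The ring $R$ has a single Eisenbud operator $\chi$, attached to $t^n$. Its action on a reduction can be computed from any lift of the differential to $R^+$.

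\subsection{Modules to linearizations}
Let $M\in\cS(A_R)$ have reduction $X\in\cP$. We may identify $M$ with $X_R$ equipped with the differential $d+\delta$, where $\delta\in t\End^1(X_R)$ and $c_X+d\delta+\delta^2=0$. Lift $\delta$ to $\tilde\delta$ over $R^+$, and define $h_M\in\End^2(X)$ by
\[
\tilde c_X+\tilde d\tilde\delta+\tilde\delta\tilde\delta=t^nh_M .
\]
The errors $t^no_i$ are multilinear, so they vanish when one argument is divisible by $t$. Hence the identities \eqref{defo} remain valid, with the same $o_0$ and $o_1$, when $\tilde d$ is twisted by $\tilde\delta$ on the source or on the target and $\tilde c_X$ is replaced by $t^nh_M$.

The first identity now says that $dh_M=o_0(X)$. So $\pi M=(X,h_M)$ is a linearization. The second says that
\begin{equation}\label{chiD}
\chi=D_{\pi M,\pi N}\quad\text{on } H^\bullet\Hom(M_0,N_0).
\end{equation}
By Proposition \ref{criterion} and Lemma \ref{loc}, a generator $M$ is classical if and only if $\pi M$ is an integration. Likewise, two classical generators $M,N$ define the same blow-down if and only if $\pi M$ and $\pi N$ are compatible. We obtain a map $\pi\colon\Bd(A_R)\to\Int(o)$.

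\subsection{Linearizations to modules}\label{secK}
Let $x=(X,h_x)$ be a linearization. Over $R^+$, write
\[
\tilde c_X-t^nh_x=t\tilde\varphi_x .
\]
By \eqref{defo}, the left side is killed by $\tilde d$. So the image $\varphi_x$ of $\tilde\varphi_x$ over $R$ satisfies
\[
t\varphi_x=c_X,\qquad d\varphi_x=0 .
\]
These two equations say precisely that
\begin{equation}\label{cone}
Kx=\bigl(\Lambda[e]\otimes X_R,\ d+t\partial_e-e\varphi_x\bigr),\qquad \deg e=-1,
\end{equation}
is a cdg $A_R$-module. Since $n\geq2$, the reduction of $\varphi_x$ represents $\mu_X$. Hence $(Kx)_0$ is a shift of the cone of $\mu_X$, and $Kx\in\cS(A_R)$. By Lemma \ref{curv}, $Kx$ is a generator whenever $X$ generates $D(A)$.

\begin{Lem}\label{key}
Let $x,y$ be linearizations, and let $M\in\cS(A_R)$ have reduction in $\cP$. Each of the complexes
\[
\Hom(M,Kx),\qquad\Hom(Kx,M),\qquad\Hom(Kx,Ky)
\]
is h-projective if and only if the corresponding operator
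\[
D_{\pi M,x},\qquad D_{x,\pi M},\qquad D_{x,y}
\]
is locally nilpotent.
\end{Lem}
\begin{proof}
We begin with an observation. Consider a short exact sequence of complexes of $k[\chi]$-modules whose outer terms are shifts of one complex $C$, and whose connecting map is a nilpotent endomorphism $\mu$ of $H^\bullet(C)$. After inverting $\chi$, the middle term is acyclic if and only if $\mu$ is invertible on $H^\bullet(C)[\chi^{-1}]$, that is, if and only if this module is zero. So $\chi$ is locally nilpotent on the cohomology of the middle term if and only if it is so on $H^\bullet(C)$.

Write $\Hom(M,Kx)=\Lambda[e]\otimes\Hom(M,X_R)$. We lift its differential to $R^+$ as $\tilde d+t\partial_e-e\tilde\varphi_x$. Here $\tilde d$ is twisted by $\tilde\delta$ on the source, and $\tilde\varphi_x$ acts through the lifted composition. Give $e$ weight $1$. The operator $t\partial_e$ squares to zero and anticommutes with $\tilde d$, so the square of our lift has no component of negative weight. Its component of weight zero sends $g$ to
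\[
\tilde d^{\,2}g-t\tilde\varphi_xg
=\tilde c_Xg-t^ngh_M+t^no_1(g)-(\tilde c_X-t^nh_x)g
=t^nD_{\pi M,x}(g).
\]
Thus $\chi$ preserves the two-step weight filtration of $\Hom(M,Kx)_0$, and acts on both graded pieces by $D_{\pi M,x}$. Up to sign, the connecting map is composition with $\mu_X$, which is nilpotent by Lemma \ref{curv}. The observation and Proposition \ref{criterion} prove the first case. The second case is symmetric.

In the third case the underlying module is $\Lambda[e]\otimes\Hom(X_R,Y_R)\otimes\Lambda[e]^*$, with one weight for each exterior factor. We lift the differential to
\[
\tilde d+\alpha+\beta+\alpha'+\beta'.
\]
With the Koszul signs, $\alpha$ and $\beta$ are postcomposition with $t\partial_e$ and $-e\tilde\varphi_y$, of weights $(-1,0)$ and $(1,0)$. Similarly, $\alpha'$ and $\beta'$ are precomposition with $t\partial_e$ and $-e\tilde\varphi_x$, of weights $(0,-1)$ and $(0,1)$.

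The operators $\alpha,\alpha'$ act only on the exterior factors. They square to zero, and their only nonzero graded commutators with the five summands are $[\alpha,\beta]$ and $[\alpha',\beta']$. So both weights are nonnegative in every component of the square of the lift. The component of weight $(0,0)$ sends $g$ to
\[
\tilde d^{\,2}g-t\tilde\varphi_yg+g\,t\tilde\varphi_x=t^nD_{x,y}(g).
\]
Hence $\chi$ preserves both filtrations of the reduction, and we conclude by applying the observation to each of them in turn.
\end{proof}

\subsection{The two constructions are inverse}
Let $x,y$ be integrations. By the third case of Lemma \ref{key}, $Kx$ and $Ky$ are classical generators. Together with Lemma \ref{loc}, the same case shows that $\Loc(Kx)=\Loc(Ky)$ if and only if $x$ and $y$ are compatible. So compatibility is an equivalence relation, and $K$ defines an injection $\Int(o)\to\Bd(A_R)$.

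Let $M$ be a classical generator. By \eqref{chiD} and the first case of Lemma \ref{key}, the complex $\Hom(M,K\pi M)$ is h-projective. Thus $\Loc(K\pi M)=\Loc(M)$. It follows that $K$ is a bijection with inverse $\pi$. \qed

\section{The periodic case}\label{secper}
In this section we determine the blow-downs of deformations of proper $\Z/2$-graded algebras, and obtain the map \eqref{introB} (Theorem \ref{thmB}).

From now on the grading is by $\Z/2$ and $k$ is algebraically closed. We fix an Artinian complete intersection $R=P/I$ as in \S\ref{seceis}, with $I\subseteq\n^2$, where $\n$ is the maximal ideal of $P$. We call $A$ \emph{proper} if $H^\bullet(A)$ is finite dimensional. We call it \emph{connected} if the category of compact objects of $D(A)$ is nonzero and has no nontrivial orthogonal decomposition. Both properties are Morita invariant. If $A$ is connected, then $H^\bullet(A)$ has no nontrivial even central idempotent. Consequently the diagonal bimodule, and with it every Morita bimodule, is indecomposable in the derived category.

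\subsection{Eigenvalues}
Let $F$ be a complex of free $R$-modules with $H^\bullet(F_0)$ finite dimensional. If $(\lambda_1,\dots,\lambda_c)$ is a joint eigenvalue of the $\chi_j$ on $H^\bullet(F_0)$, we call $\lambda=\sum\lambda_jf_j\in I/\n I$ an \emph{eigenvalue} of $F$. Eigenvalues add under tensor products. By Proposition \ref{criterion}, $F$ is h-projective if and only if it has no nonzero eigenvalue.

A \emph{factorization} of $W\in\n^2$ is a nonzero finite free $\Z/2$-graded $P$-module with an odd endomorphism which has entries in $\n$ and square $W$. Factorizations exist: write $W=\sum t_iw_i$ with $w_i\in\n$, and take $\sum(t_i\partial_{e_i}+w_ie_i)$ on $\Lambda[e_1,\dots,e_r]$. We write $L_W$ for the base change to $R$ of any factorization of $W$. If $W'-W\in I$, then $\Hom_R(L_W,L_{W'})$ is a complex whose only eigenvalue is $W'-W$. In particular $\End_R(L_W)$ is h-projective.

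\begin{Prop}\label{single}
Let $E$ be a dg $R$-algebra which is $R$-free and h-projective over $R$. Let $N$ be an $R$-free dg $E$-module such that $H^\bullet(N_0)$ is finite dimensional and $N_0$ is indecomposable in $D(E_0)$. Then $N$ has exactly one eigenvalue.
\end{Prop}
\begin{proof}
Let $p_\lambda$ be the projector of $H^\bullet(N_0)$ onto the generalized eigenspace of $\lambda$. We first show, without using indecomposability, that $p_0$ is induced by an endomorphism of $N_0$ in $D(E_0)$.

By Lemma \ref{minimal}, the endomorphism ring of $N$ in the homotopy category of $R$-complexes is finite dimensional. The commuting elements $\chi_j$ of this ring split $N$, up to homotopy, into summands with one eigenvalue each. The summand $N'$ with eigenvalue zero is h-projective. On each of the others, some $\chi_j$ is invertible up to homotopy. But $\chi_j$ acts by zero on the cohomology of any complex of free modules, as one sees by naturality for maps out of $R$. So the other summands are acyclic.

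Let $Q\to N$ be a semifree resolution over $E$. As $Q$ is h-projective over $R$, its component in $N'$ is a homotopy equivalence, and its other components are nullhomotopic. Hence $H^\bullet(Q_0)\to H^\bullet(N_0)$ is an isomorphism onto the image of $p_0$.

Apply the same argument to the left module $N^*=\Hom_R(N,R)$, with semifree resolution $Q'$, and dualize. We get an $E$-linear map $N\to Q'^*$ such that $H^\bullet(N_0)\to H^\bullet((Q'^*)_0)$ is surjective with kernel $\ker p_0$. The composite $Q_0\to N_0\to(Q'^*)_0$ is then invertible in $D(E_0)$. So $Q_0$ is a retract of $N_0$, and the resulting idempotent induces $p_0$.

Now let $\lambda$ be any eigenvalue, choose $W\in I$ representing $-\lambda$, and put $L=L_W$. By the above, applied to $N\otimes_RL$, the projector $p_\lambda\otimes1$ is induced by an endomorphism of $N_0\otimes_kL_0$ in $D(E_0)$. The complex $L_0$ is nonzero and has zero differential. A diagonal matrix entry of this endomorphism is therefore an endomorphism $q$ of $N_0$ inducing $p_\lambda$. The map from $N_0$ to the sum of the mapping telescopes of $q$ and $1-q$ is a quasi-isomorphism. Since $N_0$ is indecomposable and $p_\lambda\neq0$, we conclude that $p_\lambda=1$.
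\end{proof}

\subsection{Twisting by factorizations}
For $w\in\m$, let $A_R+w$ be the curved deformation obtained from $A_R$ by adding $w$ to the curvature. This defines an action of $\m$ on $\cdef_A(R)$. For $W\in\n^2$ and a classical deformation $B$, put
\[
W\cdot B=B\otimes_R\End_R(L_W),
\]
with the marking of $B$ tensored by $(L_W)_0$.

\begin{Lem}\label{action}
This formula defines an action of the additive group $\n^2/\n I$ on $\Dfm_A(R)$. If $w\in\m^2$ is the image of $W$, then $\kappa(W\cdot B)=\kappa(B)-w$.
\end{Lem}
\begin{proof}
The object $L_W$ is a classical generator for the deformation of $k$ with curvature $-w$. If $W'-W\in\n I$, then $\Hom_R(L_W,L_{W'})$ is h-projective. By Lemma \ref{loc}, the class of $\End_R(L_W)$ in $\Dfm_k(R)$ therefore depends only on $W$ modulo $\n I$. The tensor product of factorizations of $W$ and $W'$ is a factorization of $W+W'$, and $P$ is a factorization of $0$. So we have an action. Finally, $B\otimes_RL_W$ is an elementary equivalence from $W\cdot B$ to $B-w$.
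\end{proof}

\subsection{Unobstructed deformations}
We call $A$ \emph{unobstructed} if $\cdef_A(R')\to\cdef_A(R'')$ is surjective for every surjection of Artinian rings $R'\to R''$. This holds, for instance, when $\HH^{\mathrm{odd}}(A)=0$. Indeed, the obstructions to lifting as a curved $A_\infty$-algebra then vanish, and such a lift can be replaced by its enveloping cdg algebra \cite{Pos18}.

The next lemma iterates the uncurving construction of \cite{LVdB15}. Put $R_N=P/(t_1^N,\dots,t_r^N)$, with $N\geq2$.

\begin{Lem}\label{regular}
Let $A_{R_{N+2}}$ be a curved deformation whose restrictions to the rings $k[t_i]/(t_i^2)$ have nilpotent curvature classes. Then its restriction to $R_N$ has a classical generator.
\end{Lem}
\begin{proof}
Put $S_i=R_{N+1}/(t_{i+1},\dots,t_r)$. We construct a generator over $S_i$ by induction on $i$, starting from $A$ over $S_0=k$.

Given a generator $M$ over $S_{i-1}$, lift it to a graded projective module with a derivation over $S_{i-1}[t_i]/(t_i^{N+2})$. The curvature of this lift has the form $t_i\varphi$ and is closed, so $\varphi$ is closed over $S_i$. Formula \eqref{cone}, with $t_i$ in place of $t$, then defines a cdg module over $S_i$. Its reduction is a shift of the cone of the $i$-th curvature class of $M_0$. It is a generator by Lemma \ref{curv}.

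We end with a generator $M$ over $R_{N+1}$. Any lift to $P$ of the differential of $\End(M)$ has square zero modulo $(t_1^{N+1},\dots,t_r^{N+1})$. So the Eisenbud operators of $\End(M)\otimes R_N$ vanish on the reduction, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Classical and curved deformations compared}

\begin{Thm}\label{thmB}
Let $A$ be a proper and connected $\Z/2$-graded dg algebra, and let $R=P/I$ be an Artinian complete intersection with $I\subseteq\n^2$.
\begin{enumerate}[(1)]
\item For every curved deformation $A_R$, the set $\Bd(A_R)$ is either empty or a torsor under $I/\n I$.
\item The map $\kappa$ induces an injection
\[
\Dfm_A(R)\big/(\n^2/\n I)\longrightarrow\cdef_A(R)/\m .
\]
It is a bijection if $A$ is unobstructed.
\item If $\HH^{\mathrm{odd}}(A)=0$, then the action of $\n^2/\n I$ on $\Dfm_A(R)$ is free.
\end{enumerate}
\end{Thm}
\begin{proof}
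(1) Let $M$ be a classical generator and let $W\in I$. Then $M\otimes_RL_W$ is again a classical generator. If $M'$ is a second one, the eigenvalues of $\Hom(M\otimes L_W,M'\otimes L_{W'})$ are those of $\Hom(M,M')$ shifted by $W'-W$. By Lemma \ref{loc}, we obtain a free action of $I/\n I$ on $\Bd(A_R)$.

The reduction of the bimodule $\Hom(M,M')$ is a Morita bimodule. It is therefore indecomposable, and its cohomology is finite dimensional. By Proposition \ref{single}, $\Hom(M,M')$ has a single eigenvalue $W$. Then $\Hom(M\otimes L_W,M')$ is h-projective, so $\Loc(M\otimes L_W)=\Loc(M')$. Hence the action is transitive.

(2) The map is well defined by Lemma \ref{action}. Suppose that $\kappa(B')=\kappa(B)-w$ with $w\in\m$. If $w\notin\m^2$, choose a quotient $R\to\ke$ in which $w$ is nonzero. Over this quotient, the curvature class of $B-w$ is a nonzero scalar. On the other hand, $B-w$ has a generator by Proposition \ref{fibre}, and this contradicts Lemma \ref{curv}.

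So $w$ lifts to some $W\in\n^2$. After replacing $B$ by $W\cdot B$, we have $\kappa(B')=\kappa(B)$. By Proposition \ref{fibre}, $B'$ comes from a blow-down of $B$. By (1), this blow-down is generated by $B\otimes L_{W'}$ for some $W'\in I$. Thus $B'=W'\cdot B$ in $\Dfm_A(R)$, which proves injectivity.

Now let $A$ be unobstructed, and choose $N$ such that $R$ is a quotient of $R_N$. Lift a given class in $\cdef_A(R)$ to a curved deformation over $R_{N+2}$ of an algebra $A'$ Morita equivalent to $A$. Its $r$ curvature classes are even central elements of the finite dimensional algebra $H^\bullet(A')$. By connectedness, the $i$-th class is the sum of a scalar $a_i$ and a nilpotent element. After subtracting $\sum a_it_i$ from the curvature, we can apply Lemma \ref{regular}. The base change to $R$ of a classical generator is a classical generator, so the map is surjective.

(3) Suppose that $W\cdot B$ is equivalent to $B$, by means of a semifree bimodule $Z$. Then $Z_0\cong(B\otimes L_W)_0$ in the derived category of bimodules. The module $F$ of bimodule maps from $Z$ to $B\otimes L_W$ is $R$-free, and its differential has square $w$, the image of $W$ in $R$. The cohomology of $F_0$ is $\HH^\bullet(A)$, which is nonzero and even. By Lemma \ref{minimal}, $F$ has a nonzero free summand with zero differential. Hence $w=0$, that is, $W\in I$.

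Now $B$ and $B\otimes L_W$ are classical generators of $\cS(B)$ with equivalent endomorphism algebras. They define the same blow-down by Proposition \ref{fibre}, so $W\in\n I$ by (1).
\end{proof}

\begin{Ex}
In characteristic zero, the category of matrix factorizations of an isolated hypersurface singularity has a compact generator with proper endomorphism algebra $A$. Moreover $\HH^\bullet(A)$ is the Jacobian algebra, placed in even degree \cite{Dyc11}. This algebra is local, so $A$ is connected. Thus $\Dfm_A(R)$ is a principal $\n^2/\n I$-bundle over $\cdef_A(R)/\m$.
\end{Ex}

\begin{Ex}
Surjectivity in (2) can fail, even for smooth and proper $A$. Let $A$ be the path algebra of the quiver with two vertices whose arrows from the first to the second span $V=k^{1|1}\oplus k$. Let $\theta$ be an odd operator on $V$ with $\theta^2=1$ on the first summand and $\theta=0$ on the second. Put $A_R=(A[\varepsilon],\varepsilon\theta)$ over $R=\ke$. Adding a nonzero scalar to the curvature makes the curvature class invertible, so it suffices to show that $A_R$ has no classical generator.

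Suppose that $M$ is one, and let $P_1,P_2$ be the summands of $A_R$ given by the two vertices. By Proposition \ref{single}, the $\End(M)$-module $\Hom(M,P_i)$ has a single eigenvalue $W_i$. Then the objects $P_i\otimes L_{-W_i}$ are compact objects of $\Loc(M)$, so the Hom-complexes between them are h-projective. It follows that $(V[\varepsilon],\varepsilon\theta)$ has a single eigenvalue. But its Eisenbud operator $\theta^2$ has two.
\end{Ex}

\section{The Brauer group of the base}\label{secbr}
A $\Z/2$-graded complex over $R$ is the same as a dg module over $R[u^{\pm1}]$, with $\deg u=2$. Recall that a dg algebra $B$ over this ring is \emph{Azumaya} if its underlying module is a compact generator and $B\otimes^{\mathrm L}B^{\mathrm{op}}\to\mathbb R\End(B)$ is a quasi-isomorphism. The Brauer group $\Br(R[u^{\pm1}])$ consists of the Morita classes of such algebras \cite{BRS12,Toe12}. Over connective rings, Azumaya algebras are \'etale locally trivial \cite{Toe12,AG14}. In the periodic setting, nilpotents in the base create new classes.

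\begin{Thm}\label{thmC}
The assignment $W\mapsto\End_R(L_W)$ induces isomorphisms
\[
\n^2/\n I\;\cong\;\Dfm_k(R)\;\cong\;\ker\bigl(\Br(R[u^{\pm1}])\to\Br(k[u^{\pm1}])\bigr).
\]
The action in Theorem \ref{thmB} is the action of this kernel by tensor product.
\end{Thm}
\begin{proof}
Let $B$ be a classical deformation of $k$, and let $X$ be a semifree $B_0$-module inverse to the marking. Then $H^\bullet\End(X)=k$. Lift $X$ to a graded free $B$-module with a derivation $d$. We claim that $d$ can be chosen so that $d^2$ is a scalar.

Suppose that $d^2\equiv w$ modulo $\m^i$ for some $w\in\m$; this holds for $i=1$. The image of $d^2-w$ in $\m^i/\m^{i+1}\otimes\End(X)$ is an even cocycle, and hence the sum of a scalar and a coboundary. Correcting $w$ and $d$ accordingly gives $d^2\equiv w$ modulo $\m^{i+1}$. The claim follows by induction.

The resulting module is an elementary equivalence from the deformation of $k$ with curvature $w$ to $B$. So $\Dfm_k(R)$ maps to a single point of $\cdef_k(R)/\m$. By parts (2) and (3) of Theorem \ref{thmB}, the group $\n^2/\n I$ acts freely and transitively on $\Dfm_k(R)$. This is the first isomorphism.

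A classical deformation $B$ of $k$ is h-projective, and by Lemma \ref{minimal} it is homotopy equivalent to a complex of finite rank. So its underlying complex is compact. The functor $-\otimes_R^{\mathrm L}k$ is conservative, since $\m$ is nilpotent. The remaining Azumaya conditions can therefore be checked on $B_0$, where they hold. Conversely, an Azumaya algebra with Morita trivial derived reduction is a classical deformation of $k$ once a marking is chosen. The marking is unique up to the shift, which lifts to $R$. This is the second isomorphism.
\end{proof}

\begin{Rem}
For $R=k[t]/(t^n)$ the kernel is $(t^2)/(t^{n+1})$, of dimension $n-1$. For $R=\ke$ it is a copy of $k$, on which the substitution $\varepsilon\mapsto a\varepsilon$ acts by $a^2$. So the classical first order deformations of the graded field are quadratic, rather than linear, in the parameter. Classes indexed by $\n^2/\n^3$ also appear in the work of Hopkins and Lurie on the $K(n)$-local Brauer group of Lubin--Tate spectra \cite{HL17}, where the coefficient ring is complete and regular.
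\end{Rem}

\section{Addendum: other bases and large categories}\label{secadd}
Proposition \ref{fibre} holds over every Artinian ring, and so does the surjectivity of $\Dfm_A(R)\to\cdef_A(R)/\m$ proved in Theorem \ref{thmB} for unobstructed $A$. The other results use Proposition \ref{criterion} for the base $R$ itself, and we have proved them only for the bases stated. Over a general base, the Eisenbud operators should presumably be replaced by the even part of the homotopy Lie algebra of $R$. We do not know whether its action on cohomology detects h-projectivity.

We have also restricted attention to deformations with a compact generator. The functor studied in \cite{Lur11} allows arbitrary presentable deformations, and records their automorphisms. We do not address whether it has further points in the situations above.

\end{document}
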